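\documentclass[12pt,a4paper]{article}
\usepackage{amsmath,amssymb}
\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\U}{\mathcal U}
\newcommand{\Ph}{\mathcal{P}h}
\newcommand{\Tan}{\operatorname{Tan}}

\begin{document}

\title{Discrete convexity and the distributive law}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section{Introduction}

This note gives a short proof of the theorem of Danilov and Koshevoy
on classes of discrete convexity \cite[Theorem 2]{DK}.

What forces two integer polyhedra to meet in an integer polyhedron?
Some condition is needed, because the diagonals of the unit square
cross at $(\frac12,\frac12)$. Edmonds \cite{Ed} proved that integer
polymatroids behave well, and Danilov and Koshevoy found the general
reason. Let $M$ be the lattice of integer points. Two rational
subspaces $L$ and $L'$ are called {\em mutually pure} if
\begin{equation}\label{pure}
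M\cap(L+L')=(M\cap L)+(M\cap L').
\end{equation}
Fix a collection $\U$ of rational subspaces, and consider the integer
polyhedra all of whose faces have their tangent spaces in $\U$. The
theorem says that the pairwise intersections of these polyhedra are
integer if and only if the members of $\U$ are pairwise mutually pure.
The polyhedra may be unbounded and may contain lines, and $\U$ need not
be stable under any operation.

Several proofs are known. The original one passes to a minimal face of
a section by a subspace, and then replaces $P\cap Q$ by the diagonal
section of $P\times Q$. It obtains the converse from a study of iterated
Minkowski sums. Later proofs treat the case in which the subspaces are
spanned by vectors of a unimodular system. Howard \cite{Ho} handles
polytopes of type $A$ by two inductions on the dimension. Tran and Yu
\cite{TY}, after Baldwin and Klemperer \cite{BK}, subdivide a sum of
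polytopes by means of a generic shift of a tropical hypersurface. Murota
and Tamura \cite{MT} give an elementary proof for polyhedra. They move a
decomposition $z=x+y$ until the tangent spaces at $x$ and $y$ meet only
in the common lineality space, and then compute in an adapted basis. In
each of these arguments, most of the work goes into bringing two faces
into a special relative position before the arithmetic hypothesis is
used.

We show that this work can be left out. For a point $x$ of a polyhedron
$P$, let $T_x(P)$ be the space of directions along which $x$ can move
both ways inside $P$. There are two observations.

\smallskip
a) A rational polyhedron $P$ is integer if and only if $x\in M+T_x(P)$
for every $x\in P$.

\smallskip
b) Condition (\ref{pure}) is a distributive law, and it is equivalent to
the opposite law $(M+L)\cap(M+L')=M+(L\cap L')$.

\smallskip\noindent
Since $T_x(P\cap Q)=T_x(P)\cap T_x(Q)$, the theorem becomes the line
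$$
x\in (M+T_x(P))\cap(M+T_x(Q))=M+T_x(P\cap Q),
$$
which holds at an arbitrary common point $x$ of $P$ and $Q$. We never
describe the faces of $P\cap Q$ or of $P+Q$. No transversality, diagonal,
subdivision or basis is needed, and lines in the polyhedra need no
separate treatment.

Both observations are classical in substance, and each is proved below in
a few lines. The first restates the fact, going back to Hoffman and
Kruskal \cite{HK}, that the minimal faces of a polyhedron are affine
subspaces. It concerns a single polyhedron and has nothing to do with
purity. The second is an instance of the self-duality of distributive
triples in a modular lattice \cite[Chapter II]{Bi}. The splitting of an
integer vector in its proof occurs in the earlier proofs too. What is new
here, as far as we know, is the reduction of the theorem to these two
statements.

Sections 2 and 3 prove a) and b), and Section 4 completes the proof of
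the theorem. The remaining sections are not needed for that proof. In
Section 5 the same two lemmas give a converse for an individual pair of
polyhedra, as well as the duality theorem of \cite{DK}. Section 6 deduces
the form of the theorem for unimodular systems. Statements of \cite{DK}
are numbered as in the arXiv version, and none of them is used in our
proofs.

\paragraph{Notations.}
We keep the terminology of \cite{DK}. Thus $M\cong\Z^n$ is a lattice in
the space $V=M\otimes\R$, and $M^*\subset V^*$ is the dual lattice. For
$X\subset V$ we write $X(\Z)=X\cap M$, and $\Z X$ and $\R X$ are the
subgroup and the subspace spanned by $X$. The {\em tangent space} of $X$
is $\Tan(X)=\R(X-X)$. A subspace is {\em rational} if its integer points
span it. Sums of sets are Minkowski sums.

\section{Integer polyhedra}

Let a polyhedron $P\subset V$ be given by finitely many inequalities
$p_i(v)\le c_i$. It is {\em rational} if one can take $p_i\in M^*$ and
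$c_i\in\Z$. An inequality is {\em tight} at a point if it holds there
with equality. A {\em face} is a non-empty subset of $P$ obtained by
requiring some of the inequalities (possibly none) to be tight.\medskip

{\bf Definition.} A rational polyhedron is {\em integer} if each of its
faces meets $M$.\medskip

For $x\in P$ put
$$
T_x(P)=\{v\in V:\ x\pm\varepsilon v\in P\ \text{ for all small }
\varepsilon>0\}.
$$
This is the common kernel of those $p_i$ whose inequalities are tight at
$x$. Therefore $F_x=P\cap(x+T_x(P))$ is a face of $P$, and
$\Tan(F_x)=T_x(P)$. Directly from the definition,
\begin{equation}\label{cap}
T_x(P\cap Q)=T_x(P)\cap T_x(Q)\qquad\text{for } x\in P\cap Q.
\end{equation}

{\bf Lemma 1.} {\em A rational polyhedron $P$ is integer if and only if
$x\in M+T_x(P)$ for every $x\in P$.}\medskip

Proof. If $P$ is integer, then $F_x$ contains a point $m\in M$, and
$x-m\in T_x(P)$.

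Conversely, let $F$ be a face. Take $x\in F$ with as many tight
inequalities as possible, and take $m\in M$ with $x-m\in T_x(P)$. The
inequalities tight at $x$ stay tight along the segment $[x,m]$. If $m$
were outside $P$, the segment would leave $P$ at a point of $F$ with one
more tight inequality. So $m\in P$, and hence $m\in F$. $\Box$

\section{Pure systems}

{\bf Definition.} Rational subspaces $L$ and $L'$ are {\em mutually
pure} if $(L+L')(\Z)=L(\Z)+L'(\Z)$. A collection of rational subspaces is
a {\em pure system} if any two of its members are mutually pure.\medskip

In \cite{DK} the group $L(\Z)+L'(\Z)$ is required to consist of all
integer points of some rational subspace. This is the same condition,
since that subspace can only be $L+L'$.\medskip

{\bf Lemma 2.} {\em Rational subspaces $L$ and $L'$ are mutually pure if
and only if}
\begin{equation}\label{law}
(M+L)\cap(M+L')=M+(L\cap L').
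\end{equation}

Proof. In both (\ref{pure}) and (\ref{law}) the inclusion $\supset$ always
holds.

Assume (\ref{pure}), and let $x\in(a+L)\cap(b+L')$ with $a,b\in M$. Then
$a-b$ is an integer point of $L+L'$, so $a-b=l'-l$ with $l\in L(\Z)$ and
$l'\in L'(\Z)$. The point $z=a+l=b+l'$ is integer, and $x-z\in L\cap L'$.

Assume (\ref{law}), and let $m=u+u'$ be an integer point with $u\in L$,
$u'\in L'$. Then $u$ lies in $L$ and in $m+L'$, so $u=l+w$ with $l\in M$
and $w\in L\cap L'$. Hence $l\in L(\Z)$ and $m-l=u'+w\in L'(\Z)$.
$\Box$\medskip

{\bf Example.} For the diagonals of the unit square we have $L=\R(1,1)$
and $L'=\R(1,-1)$. The crossing point $(\frac12,\frac12)$ belongs to the
left side of (\ref{law}), whereas the right side is $\Z^2$.

\section{Classes of discrete convexity}

A class of integer polyhedra is {\em ample} if it is stable under integer
translations, under $P\mapsto -P$, and under passing to faces. Danilov and
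Koshevoy consider four properties of such a class, each required for all
its members $P$ and $Q$.

\medskip
$(Edm)$ \ The polyhedron $P\cap Q$ is integer.

\smallskip
$(Int)$ \ If $P$ and $Q$ have no common integer point, they are disjoint.

\smallskip
$(Sep)$ \ If $P$ and $Q$ have no common integer point, then some
$p\in M^*$ satisfies $p(x)>p(y)$ for all $x\in P$, $y\in Q$.

\smallskip
$(Add)$ \ $(P+Q)(\Z)=P(\Z)+Q(\Z)$.

\medskip\noindent
An integer polyhedron is the convex hull of its integer points
\cite[Section 16.3]{Sch}, so these can also be read as properties of the
sets $P(\Z)$ and $Q(\Z)$.\medskip

{\bf Definition.} A {\em class of discrete convexity}, or {\em DC-class},
is an ample class with the property $(Edm)$.\medskip

In \cite{DK} any of the four properties may serve as the definition, so we
treat all four. Given a collection $\U$ of rational subspaces, let
$\Ph(\U,\Z)$ consist of the integer polyhedra $P$ with $\Tan(F)\in\U$ for
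every face $F$ of $P$. This class is clearly ample.\medskip

{\bf Theorem 1} (Danilov and Koshevoy). {\em The class $\Ph(\U,\Z)$ is a
DC-class if and only if $\U$ is a pure system. Moreover, for this class
each of the four properties above is equivalent to the purity of
$\U$.}\medskip

Proof. {\em Purity} $\Rightarrow(Edm)$. Let $P,Q\in\Ph(\U,\Z)$ and
$x\in P\cap Q$. The spaces $T_x(P)$ and $T_x(Q)$ are tangent spaces of
faces, so they belong to $\U$. By Lemma 1, Lemma 2 and (\ref{cap}),
$$
x\in (M+T_x(P))\cap(M+T_x(Q))=M+T_x(P\cap Q).
$$
By Lemma 1 again, the rational polyhedron $P\cap Q$ is integer.

\smallskip
$(Edm)\Rightarrow(Int)$. A non-empty integer polyhedron meets $M$.

\smallskip
$(Int)\Rightarrow(Add)$. If $m\in(P+Q)(\Z)$, then $P$ meets $m-Q$. These
two members of the class have a common integer point $z$, and
$m=z+(m-z)\in P(\Z)+Q(\Z)$. The other inclusion is trivial.

\smallskip
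$(Add)\Rightarrow$ {\em purity}. A subspace from $\U$ is its own only
face, so it belongs to the class. For two such subspaces, $(Add)$ is the
definition of mutual purity.

\smallskip
$(Int)\Leftrightarrow(Sep)$. By the Farkas lemma \cite[Section 7.3]{Sch},
two rational polyhedra are disjoint if and only if some $p\in M^*$
strictly separates them. $\Box$\medskip

{\bf Remark.} The first step proves more. The intersection of two integer
polyhedra $P$ and $Q$ is integer as soon as $T_x(P)$ and $T_x(Q)$ are
mutually pure at each common point $x$. This contains Proposition 6 of
\cite{DK}, and also the version of the theorem for two different systems
noted there.

\section{Dilations and duality}

Read backwards, the same computation shows that purity is forced once
dilations are allowed.\medskip

{\bf Theorem 2.} {\em For integer polyhedra $P$ and $Q$ the following
are equivalent:

\smallskip
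a) $\Tan(F)$ and $\Tan(G)$ are mutually pure for all faces $F$ of $P$ and
$G$ of $Q$;

\smallskip
b) $kP\cap(m+kQ)$ is integer for all integers $k\ge1$ and all
$m\in M$.}\medskip

Proof. Positive integer dilations and integer translations preserve
integrality and the tangent spaces of faces. So a) implies b) by the
Remark.

Assume b). We check (\ref{law}) for $L=\Tan(F)$ and $L'=\Tan(G)$. Modulo
$M$, a point of its left side has the form $u=s+u'$ with $u\in L$,
$u'\in L'$ and $s\in M$. Choose rational points $a$ and $b$ in the relative
interiors of $F$ and $G$. Take $k$ with $ka,kb\in M$, and so large that
$a+u/k$ and $b+u'/k$ remain in these relative interiors. Put $m=ka-kb+s$.
The point
$$
x=ka+u=m+kb+u'
$$
is relatively interior to both $kF$ and $m+kG$. Hence $T_x(kP)=L$ and
$T_x(m+kQ)=L'$. By b), Lemma 1 and (\ref{cap}), we have
$x\in M+(L\cap L')$, and so the same holds for $u=x-ka$. $\Box$\medskip

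For a related description of the polyhedra whose dilations meet integer
boxes in integer polyhedra, see \cite{CGR}.

An ample class is {\em very ample} if it is stable under the dilations
$P\mapsto kP$, $k=1,2,\ldots$ Theorem 2 immediately gives Proposition 4 of
\cite{DK}.\medskip

{\bf Corollary 1.} {\em The tangent spaces of the non-empty members of a
very ample DC-class form a pure system $\U$, and the class is contained in
$\Ph(\U,\Z)$.} $\Box$\medskip

Passing to annihilators interchanges the two distributive laws. This gives
Theorem 1 of \cite{DK}.\medskip

{\bf Theorem 3.} {\em If $L$ and $L'$ are mutually pure in $V$, then their
annihilators $L^\perp$ and $L'^\perp$ are mutually pure in $V^*$.}\medskip

Proof. For a rational subspace $K$, the group $K(\Z)$ spans $K$ and is a
direct summand of $M$. Therefore $M^*+K^\perp$ is the set of functionals
that take integer values on $K(\Z)$. Applying this to $L$, $L'$ and $L+L'$,
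we turn the equality $L(\Z)+L'(\Z)=(L+L')(\Z)$ into
$$
(M^*+L^\perp)\cap(M^*+L'^\perp)=M^*+(L^\perp\cap L'^\perp).
$$
Now use Lemma 2 in $V^*$. $\Box$

\section{Unimodular systems}

{\bf Definition.} A set $\mathcal R\subset M$ is {\em unimodular} if
$\Z B=(\R B)(\Z)$ for every $B\subset\mathcal R$. The collection of the
subspaces $\R B$ is denoted by $\U(\mathcal R)$.\medskip

The tangent space of a polytope is spanned by the directions of its edges.
So the polytopes in $\Ph(\U(\mathcal R),\Z)$ are exactly the integer
polytopes whose edges are parallel to vectors of $\mathcal R$.\medskip

{\bf Corollary 2.} {\em If $\mathcal R$ is unimodular, then
$\Ph(\U(\mathcal R),\Z)$ is a DC-class stable under summation. Conversely,
every DC-class of polytopes that is stable under summation is contained in
a class of this form.}\medskip

Proof. For $B,B'\subset\mathcal R$ we have
$(\R B+\R B')(\Z)=\Z(B\cup B')=\Z B+\Z B'$. Thus $\U(\mathcal R)$ is pure,
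and Theorem 1 applies. The sum $P+Q$ of two members of the class is a
rational polyhedron, and each of its faces is a sum $F+G$ of faces of $P$
and $Q$. Such a face meets $M$, and its tangent space $\Tan(F)+\Tan(G)$
belongs to $\U(\mathcal R)$.

Conversely, a DC-class of polytopes stable under summation is very ample,
since $kP=P+\dots+P$. Let $\mathcal R$ be the set of primitive vectors
parallel to edges of its members. For a finite non-empty
$B\subset\mathcal R$, the space $\R B$ is the tangent space of a sum of
edges, and this sum lies in the class. By Corollary 1,
$$
(\R B+\R r)(\Z)=(\R B)(\Z)+\Z r\qquad\text{for every } r\in\mathcal R.
$$
Induction gives $(\R B)(\Z)=\Z B$ for finite $B$, and hence for all
$B\subset\mathcal R$. So $\mathcal R$ is unimodular, and the class is
contained in $\Ph(\U(\mathcal R),\Z)$. $\Box$\medskip

{\bf Remark.} In the converse, the class need not contain all polytopes of
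$\Ph(\U(\mathcal R),\Z)$. For instance, the sums of integer segments
parallel to $e_1$, $e_2$ and $e_1-e_2$ in $\R^2$ form a DC-class that is
stable under summation and contains no triangle.

\end{document}
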